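\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\HH}{\mathrm{H}^0}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\title{A short proof of the period theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\footnotetext{MSC 2020: 11G10 (11J86, 14G40, 14C20).}
\footnotetext{\textbf{Keywords}: period theorem, Faltings height,
Seshadri constant, interpolation determinant.}

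\begin{abstract}
We give a short proof of the explicit period theorem of Gaudron and
R\'emond, with smaller constants and without the logarithms of degrees
in its upper bound. The polarisation is first enlarged until it
separates many jets at the origin. The product formula is then applied
to a single determinant of Taylor coefficients. Combined with an
inequality of R\'emond, the same argument gives a bound polynomial in
the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this text is the period theorem of Masser and
W\"ustholz, in the explicit form due to Gaudron and R\'emond
\cite{GR}. We prove it from textbook results alone. We begin with the
problem and the statements, and then describe the method and its
sources.

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field
$k$ of degree $D$. Let $h_F(A)$ be its stable Faltings height and $L$
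a polarisation. Each of the $D$ embeddings
$\sigma\colon k\hookrightarrow\CC$ gives a complex torus
$A_\sigma=t_{A_\sigma}/\Omega_{A_\sigma}$, and the Riemann form of $L$
gives a norm $\|\cdot\|_{L,\sigma}$ on $t_{A_\sigma}$. Sums over
$\sigma$ always run over all these embeddings.

For a period $\omega\in\Omega_{A_\sigma}$, let $A_\omega$ be the
smallest abelian subvariety of $A_\sigma$ to which $\omega$ is
tangent. In 1993 Masser and W\"ustholz \cite{MW} bounded
$\deg_LA_\omega$ polynomially in $h_F(A)$, $\|\omega\|_{L,\sigma}$,
$D$ and $\deg_LA$. Bost \cite{Bost} recast their proof in terms of
slopes (see also Viada \cite{Viada}). David found the best exponent in
lectures given in 2009, as reported in \cite{GR}.

Gaudron and R\'emond turned the result into a lower bound for periods
at all archimedean places at once. For an abelian subvariety
$B\subsetneq A_\sigma$, let $\delta(A_\sigma,L,B)$ be the least
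non-zero distance from a period to $t_B$. Let $\delta(A_\sigma,L)$ be
the supremum of these numbers over $B$. We prove the following form of
their theorem.

\begin{theo}\label{intro1}
We have
$$\frac1D\sum_\sigma\frac{(\deg_LA)^{1/g}}{\delta(A_\sigma,L)^2}
\le20g^{2g+2}\max(1,h_F(A)).$$
\end{theo}

The bound in \cite[Th\'eor\`eme 1.2]{GR} is
$50g^{2g+6}\max(1,h_F(A),\log\deg_LA)$. That statement is a
consequence of the main result of \cite{GR}, the key theorem, in which
an arbitrary abelian subvariety is prescribed at each place. We prove
the key theorem in that generality (Theorem~\ref{key}), with the same
improvements.

With one more ingredient, an inequality of R\'emond \cite{Remond}, the
dependence on $g$ becomes polynomial. Put
$$h^+(A)=h_F(A)+\frac g2\log g+4g.$$

\begin{theo}\label{intro2}
The left side of Theorem~\ref{intro1} is at most $8g^2h^+(A)$. If
$\omega\in\Omega_{A_\sigma}$ is non-zero and $A_\omega$ is defined
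over a finite extension $k'\subset\CC$ of $\sigma(k)$, then
$$(\deg_LA_\omega)^{1/\dim A_\omega}\le
8g^2[k':\QQ]\,\|\omega\|_{L,\sigma}^2\,h^+(A).$$
\end{theo}

We do not return to the applications to isogenies, for which see
\cite{GR,GR2}. Faltings' isogeny theorem and the finiteness of isogeny
classes have recently been reproved by equidistribution
\cite{XY,Yap}. Those arguments are qualitative and do not give bounds
of the present kind.

\setcounter{tocdepth}{1}
\tableofcontents

Let us compare the two proofs. In \cite{GR} an auxiliary section is
produced by Siegel's lemma for modified norms, and is extrapolated by
an approximate Schwarz lemma. A multiplicity estimate provides a
non-zero jet. This jet lies in a symmetric power of the cotangent
space, so the maximal slopes of that space and of its symmetric powers
must be bounded. The argument also calls on Autissier's matrix lemma
\cite{Autissier}, on Gromov's lemma, and on Bost's formula for the
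slope of the space of sections.

None of these tools is used here. We make the map from sections to
jets surjective rather than injective. Its maximal minors then lie in
a power of the \emph{determinant} of the cotangent space, whose degree
is the Faltings height by definition. Surjectivity is governed by the
Seshadri constant, which may be too small for the given polarisation.
We remedy this by observing that the quantity to be bounded can only
grow with the polarisation, so that we may replace $L$ by a larger,
semistable one. These two changes are the contribution of this text.
Besides the basic theory of abelian varieties and N\'eron models
\cite{BL,BLR}, the only result we quote for the key theorem is the
standard link between Seshadri constants and jets, recalled in
\S\,\ref{sesh}.

The other ideas are borrowed. The integrality of jets is used as in
\cite{Bost,GR}. From \cite{GR} we also take the choice of one period
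direction at each place and the passage to the limit in the degree.
Counting conditions along an abelian subvariety is due to Philippon
and Waldschmidt \cite{PW}, working directly on $A_\omega$ to David,
and interpolation determinants to Laurent \cite{Laurent}. That an
interpolation estimate can replace a zero estimate goes back to Masser
and Waldschmidt; Fischler and Nakamaye \cite{FN} study such estimates
through Seshadri constants. Our lower bound for the Seshadri constant
is Nakamaye's \cite{Nakamaye}, and we include its short proof. The
semistable polarisation is modelled on the canonical filtration of
Stuhler and Grayson \cite{Grayson}. Finally, Lemma~\ref{small} is an
elementary case of arithmetic ampleness \cite{Zhang}, proved by Tate's
limiting argument; Looper \cite{Looper} builds bases of sections in a
similar way.

\section{Preliminaries}

Our averages over $\sigma$ are unchanged by a finite extension of $k$,
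if the data attached to an embedding are attached to all its
extensions. So we assume that $A$ has semi-abelian reduction, that all
abelian subvarieties of $A_{\overline k}$ are defined over $k$, and
that every class in $\NS(A_{\overline k})$ comes from a line bundle on
$A$. Then $A$ and all the $A_\sigma$ have the same abelian
subvarieties and the same N\'eron--Severi group. We omit $\sigma$ from
the notation when it is fixed.

\subsection{Polarisations}
By linearity, a class in $\NS(A)\otimes\RR$ has a Riemann form at each
$\sigma$. The class is ample when this form is positive definite, and
we then call it a \emph{real polarisation}. We write $L\le M$ if $M-L$
is nef. This amounts to $\|\cdot\|_{L,\sigma}\le\|\cdot\|_{M,\sigma}$
for one $\sigma$, or equivalently for all.

\subsection{Abelian subvarieties}
Let $L$ be a real polarisation and $C$ an abelian subvariety of
dimension $c$. Put $\deg_LC=(L^c\cdot C)$, which is $1$ for $C=0$, and
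$\chi_L(C)=\deg_LC/c!$. Then $\chi_L(C)$ is the covolume of $\Omega_C$
in $(t_C,\|\cdot\|_L)$. If $L$ is a line bundle, it is also
$\dim\HH(C,L)$.

For $B\subset C$, the ratio $\chi_L(C)/\chi_L(B)$ is the covolume of
$\Omega_C/\Omega_B$ for the quotient norm on $t_C/t_B$. For arbitrary
$B$ and $C$, let $C'$ be the identity component of $B\cap C$. The
isomorphism $t_C/t_{C'}\to t_{B+C}/t_B$ does not increase norms and
sends periods to periods. Hence
\begin{equation}\label{submod}
\frac{\chi_L(C)}{\chi_L(C')}\ge\frac{\chi_L(B+C)}{\chi_L(B)}.
\end{equation}
If $L$ is a polarisation, the orthogonal complement of $t_B$ is
tangent to an abelian subvariety $B^\perp$, and addition
$B\times B^\perp\to A$ is an isogeny. Recall that pull-back by an
isogeny is bijective on real polarisations.

\subsection{Faltings height}\label{height}
Let $\mathcal A$ be the identity component of the N\'eron model of $A$
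over $\mathcal O_k$, and put
$\mathcal H=0^*\Omega^g_{\mathcal A/\mathcal O_k}$. Then $h_F(A)$ is
$1/D$ times the Arakelov degree of $\mathcal H$, for the norms
$\|\alpha\|_\sigma^2=2^{-g}\int_{A_\sigma}|\alpha\wedge\overline\alpha|$.
In particular, every non-zero $\Delta\in\mathcal H^{\otimes\kappa}$
satisfies
\begin{equation}\label{product}
\kappa h_F(A)+\frac1D\sum_\sigma\log\|\Delta\|_\sigma\ge0.
\end{equation}
If $z_1,\dots,z_g$ are orthonormal coordinates for
$\|\cdot\|_{L,\sigma}$, then
$\|\mathrm dz_1\wedge\dots\wedge\mathrm dz_g\|_\sigma^2=\chi_L(A)$.

\subsection{Theta functions}\label{theta}
Let $L$ be a symmetric ample line bundle, trivialised at the origin,
with Appell--Humbert data $(H,\psi)$ at $\sigma$. The sections $s$ of
$L^{\otimes n}$ on $A_\sigma$ correspond to the entire functions
$\vartheta$ on $t_{A_\sigma}$ such that
\begin{equation}\label{auto}
\vartheta(z+\omega)=\psi(\omega)^n
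\exp\Bigl(\pi nH(\omega,z)+\frac{\pi n}2\|\omega\|^2\Bigr)\vartheta(z)
\qquad(\omega\in\Omega_{A_\sigma}).
\end{equation}
We choose this correspondence to respect the trivialisation at the
origin. The norm
$$\|s\|_\sigma=\|\vartheta\|=\sup_z|\vartheta(z)|e^{-\pi n\|z\|^2/2}$$
is finite and submultiplicative. For an integer $q\ge1$, identify
$[q]^*L$ with $L^{\otimes q^2}$ compatibly with the trivialisations.
Then $[q]^*s$ corresponds to $z\mapsto\vartheta(qz)$, so it has the
same norm as $s$.

\section{Around the Seshadri constant}

In this section we work over $\CC$. The choice of $\sigma$ is
immaterial.

\subsection{Jets and Nakamaye's bound}\label{sesh}
The Seshadri constant of a real polarisation $L$ is
$$\varepsilon(A,L)=\inf_\Gamma\frac{(L\cdot\Gamma)}{\mult_0\Gamma},$$
where $\Gamma$ runs over the irreducible curves through $0$. We use
the following consequence of Kodaira vanishing on the blow-up of the
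origin, due to Demailly \cite[Proposition 5.1.19]{PAG}. \emph{If $L$
is an ample line bundle and $m\ge1$ is an integer with
$\varepsilon(A,L)>m+g-1$, then every jet of order $<m$ at $0$ is the
jet of a global section of $L$.}

Apply this to large powers of $L$, restrict to an abelian subvariety
$B$ of dimension $b$, and compare dimensions. This gives the familiar
inequality
\begin{equation}\label{upper}
\varepsilon(A,L)^b\le\deg_LB.
\end{equation}
The next lemma is a partial converse. It is
\cite[Lemma 3.3]{Nakamaye}; see also \cite{Ohta}.

\begin{lemma}\label{naka}
Let $\Gamma$ be an irreducible curve through $0$, and $C$ the abelian
subvariety it generates, of dimension $c$. For every real polarisation
$L$ we have
$$\frac{(L\cdot\Gamma)}{\mult_0\Gamma}\ge\frac{(\deg_LC)^{1/c}}c.$$
\end{lemma}

\begin{proof}
By homogeneity and continuity we may take $L$ to be a line bundle.
Call the left side $\eta$. Put $V_0=\{0\}$ and $V_{i+1}=V_i+\Gamma$.
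These irreducible closed sets grow in dimension until they stabilise.
The limit is stable under addition, so it is an abelian subvariety.
Thus $V_c=C$.

Let $s\in\HH(C,L^{\otimes n})$ be non-zero, and let $o_i$ be the least
order of vanishing of $s$ at a point of $V_i$. Choose $a\in V_i$ such
that the order $o_{i+1}$ is attained on $a+\Gamma$. In local
trivialisations, all invariant derivatives of $s$ of order $<o_{i+1}$
vanish on $a+\Gamma$, and some derivative of order $o_{i+1}$ does not.
By Leibniz's rule, this derivative defines a non-zero section of
$L^{\otimes n}$ on $a+\Gamma$. Near $a$ it is the restriction of a
function of order at least $o_i-o_{i+1}$. Counting its zeros gives
$$(o_i-o_{i+1})\mult_0\Gamma\le n(L\cdot\Gamma).$$
Since $o_c=0$, we get $o_0\le cn\eta$. So $\HH(C,L^{\otimes n})$
injects into the jets of order $\le cn\eta$ at $0$. Comparing
dimensions as $n\to\infty$ gives $\deg_LC\le(c\eta)^c$.
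\end{proof}

\subsection{Semistable polarisations}
Call a real polarisation $M$ \emph{semistable} if
$\chi_M(C)^{1/\dim C}\ge\chi_M(A)^{1/g}$ for every abelian subvariety
$C\ne0$. The number $\gamma_c=c/c!^{1/c}$ is the geometric mean of $1$
and the $(1+1/j)^j$ for $1\le j<c$. So it increases with $c$ and is at
most $e$. As $(\deg_MC)^{1/c}/c=\chi_M(C)^{1/c}/\gamma_c$,
Lemma~\ref{naka} shows that
\begin{equation}\label{semi}
\varepsilon(A,M)\ge\frac{\chi_M(A)^{1/g}}{\gamma_g}
=\frac{(\deg_MA)^{1/g}}g\qquad\text{if $M$ is semistable.}
\end{equation}

\begin{lemma}\label{enlarge}
Let $L$ be a polarisation and $Y>0$. Suppose that
$\chi_L(A)\le Y^{\codim C}\chi_L(C)$ for all abelian subvarieties $C$.
Then there is a real polarisation $M\ge L$ such that
$\chi_M(C)\ge Y^{\dim C}$ for all $C$, with equality for $C=A$.
\end{lemma}

\begin{proof}
We use induction on the dimension, starting from the trivial case of
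dimension $0$. Choose $B\subsetneq A$ maximising
$y=(\chi_L(A)/\chi_L(B))^{1/\codim B}$; this is possible because
degrees are positive integers. Then $y\le Y$, and
\begin{equation}\label{extremal}
\chi_L(C)\ge y^{-\codim C}\chi_L(A)=y^{\dim C-\dim B}\chi_L(B)
\qquad\text{for all }C.
\end{equation}
Taking $C\subset B$ shows that $(B,L|_B,Y)$ satisfies the hypothesis.
Let $M_B$ be the real polarisation on $B$ given by induction. Define
$M$ to be $M_B$ on $B$ and $(Y/y)L$ on $B^\perp$, the two remaining
orthogonal. Then $M\ge L$, and the square of the quotient norm on
$t_A/t_B$ has been multiplied by $Y/y$. By \eqref{submod} and
\eqref{extremal},
$$\chi_M(C)\ge\chi_M(C')\,\frac{\chi_M(B+C)}{\chi_M(B)}
\ge Y^{\dim C'}\,Y^{\dim(B+C)-\dim B}=Y^{\dim C}.$$
For $C=A$ both inequalities are equalities.
\end{proof}

Following \cite{GR}, attach to a polarisation $L$ the numbers
$$x(B)=\Bigl(\frac{\deg_LB}{\deg_LA}\Bigr)^{1/\codim B}
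\qquad\text{and}\qquad x=\min_{B\subsetneq A}x(B).$$

\begin{coro}\label{M}
There is a real polarisation $M\ge L$ with $\deg_MA=x^{-g}$ and
$\varepsilon(A,M)\ge1/(gx)$.
\end{coro}

\begin{proof}
Put $Y=g!^{-1/g}x^{-1}$. If $C$ has dimension $c$, then
$c!\le g!^{c/g}$, so
$\chi_L(A)/\chi_L(C)\le(c!/g!)\,x^{c-g}\le Y^{g-c}$.
Lemma~\ref{enlarge} gives a semistable $M\ge L$ of degree
$g!\,Y^g=x^{-g}$. We conclude by \eqref{semi}.
\end{proof}

\section{Periods avoiding a subvariety}

\subsection{Change of polarisation}
The number $\delta(A_\sigma,L,B)$ is the length of a shortest non-zero
vector of $\Omega_A/\Omega_B$. It makes sense for real polarisations
and depends continuously on $L$.

\begin{lemma}\label{mono}
If $L\le M$ and $B\subsetneq A$, then
$$\frac{\deg_LA}{\delta(A_\sigma,L,B)\deg_LB}\le
\frac{\deg_MA}{\delta(A_\sigma,M,B)\deg_MB}.$$
\end{lemma}

\begin{proof}
Let $\omega$ be a shortest non-zero vector of $\Omega_A/\Omega_B$ for
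$L$. It is primitive, so the image of $\Omega_A$ in
$(t_A/t_B)/\RR\omega$ is a lattice of covolume
$\chi_L(A)/(\chi_L(B)\|\omega\|_L)$. This covolume cannot decrease
when $L$ is replaced by $M$, and
$\|\omega\|_M\ge\delta(A_\sigma,M,B)$.
\end{proof}

\subsection{Key theorem}

\begin{theo}\label{key}
Let $L$ be a polarisation. For each $\sigma$, choose an abelian
subvariety $B_\sigma\subsetneq A_\sigma$, and put
$\delta_\sigma=\delta(A_\sigma,L,B_\sigma)$ and
$\xi_\sigma=(x/x(B_\sigma))^{\codim B_\sigma}$. Then
$$\frac1D\sum_\sigma\Bigl(\frac{\xi_\sigma}{\delta_\sigma}\Bigr)^2
\le\frac{8g^{2g+1}}{g+1}\,x\,h^+(A)
\le20g^{2g+2}x\max(1,h_F(A)).$$
\end{theo}

This contains \cite[Th\'eor\`eme 4.5]{GR}. There the $B_\sigma$ are
assumed compatible with complex conjugation, and the bound is
$$131g^{2g+6}x\max\Bigl(1,\ h_F(A)+\frac g2\log\pi,\ \log\deg_LA,\
\frac1D\sum_\sigma\log\deg_LB_\sigma\Bigr),$$
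with $23$ in place of $131$ if $g=1$ or $x\le1/2141$.

\subsection{Reduction}
The key theorem follows from an estimate in terms of the Seshadri
constant.

\begin{prop}\label{main}
Let $L$ be a real polarisation and $0<\varepsilon\le\varepsilon(A,L)$.
For each $\sigma$, let $B_\sigma\subsetneq A_\sigma$ be an abelian
subvariety of dimension $b_\sigma$, and put
$$\lambda_\sigma=\frac{\varepsilon^{b_\sigma}}
{\binom{g-1}{b_\sigma}\deg_LB_\sigma}.$$
Then
$$\frac\varepsilon D\sum_\sigma
\frac{\lambda_\sigma^2}{\delta(A_\sigma,L,B_\sigma)^2}\le
\frac{8g^2}{g+1}\Bigl(h_F(A)+\frac12\log\frac{\deg_LA}{\varepsilon^g}
+4g\Bigr).$$
\end{prop}

\begin{proof}[Deduction of Theorem~\ref{key}]
Apply the proposition to the real polarisation $M$ of
Corollary~\ref{M}, with $\varepsilon=1/(gx)$. The last bracket is then
$h^+(A)$. Write $b=b_\sigma$ and
$\delta'_\sigma=\delta(A_\sigma,M,B_\sigma)$. By Lemma~\ref{mono},
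$$\frac{\xi_\sigma}{\delta_\sigma}
=\frac{x^{g-b}\deg_LA}{\delta_\sigma\deg_LB_\sigma}
\le\frac{x^{-b}}{\delta'_\sigma\deg_MB_\sigma}
=g^b\binom{g-1}b\frac{\lambda_\sigma}{\delta'_\sigma}
\le g^{g-1}\frac{\lambda_\sigma}{\delta'_\sigma}.$$
Squaring and averaging gives the first inequality of the theorem. The
second follows from $1+\frac g2\log g+4g\le\frac52g(g+1)$.
\end{proof}

\subsection{Strategy}
To prove Proposition~\ref{main}, we take small integral sections of
$L^{\otimes n}$ whose jets of order less than about $\varepsilon n$
form a basis of the space of all such jets. The determinant of these
jets is bounded below by \eqref{product}. At each $\sigma$, a unitary
change of basis makes most of the sections vanish to high order along
$B_\sigma$, in the direction of a short period. Periodicity then gives
them many zeros, which makes the determinant small.

\section{Prelude to the analytic estimate}

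We need only one lemma on functions of one variable.

\begin{lemma}\label{schwarz}
Let $n,\delta,r>0$ and $p\in\NN$. Let $f$ be an entire function with
$|f(w)|\le e^{\pi n|w|^2/2}$ on $\CC$, vanishing to order at least $p$
at each point of $\delta\ZZ$. Then, for $|w|\le r$,
$$\log|f(w)|\le\frac{5\pi}2nr^2+p-\frac{\pi p^2}{8n\delta^2}.$$
\end{lemma}

\begin{proof}
Put $T=p/(2n\delta)$. We claim that, for $|w|\le r$,
\begin{equation}\label{strip}
\log|f(w)|\le\frac\pi2nr^2+\pi nT^2
+p\Bigl(1+\frac{\pi(r-T)}\delta\Bigr).
\end{equation}
This is clear if the last bracket is non-negative, so assume
$T>r+\delta/\pi$. The function
$$G(w)=\frac{f(w)e^{-\pi nw^2/2}}{\sin(\pi w/\delta)^p}$$
is entire, and its numerator has modulus at most $e^{\pi nT^2}$ on the
strip $|\IM w|\le T$. The sine has modulus at least $1$ on the lines
$\RE w\in\delta(\ZZ+\frac12)$, and at least
$\sinh(\pi T/\delta)\ge e^{\pi T/\delta-1}$ on the lines
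$\IM w=\pm T$. By the maximum principle on rectangles, $G$ is bounded
on the strip. By the three lines theorem,
$\log|G|\le\pi nT^2+p(1-\pi T/\delta)$ there. For $|w|\le r$ we have
$|\sin(\pi w/\delta)|\le e^{\pi r/\delta}$, and \eqref{strip} follows.

The right side of \eqref{strip} equals
$\frac\pi2nr^2+p+\pi n(2rT-T^2)$, and $2rT-T^2\le2r^2-T^2/2$.
\end{proof}

\section{Proof of the key theorem}

It remains to prove Proposition~\ref{main}. Its terms are continuous
in $L$, and its hypothesis persists when $L$ increases, so we may take
$L$ rational. The statement is unchanged when $L$ and $\varepsilon$
are multiplied by the same number. We may therefore assume that $L$ is
a symmetric, globally generated, ample line bundle.

\subsection{Choice of sections}
The scheme $\mathcal A$ is regular, so $L$ extends to a line bundle
$\mathcal L$ on it. After twisting by a line bundle from the base, we
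may fix a trivialisation of $\mathcal L$ along the zero section; we
use it in \S\,\ref{theta}. The fibres of $\mathcal A$ are integral, so
a line bundle that is trivial on $A$ comes from the base. Hence the
isomorphism $[q]^*L\simeq L^{\otimes q^2}$ of \S\,\ref{theta} extends
to $[q]^*\mathcal L\simeq\mathcal L^{\otimes q^2}$. Call a section of
$L^{\otimes n}$ \emph{integral} if it lies in
$\HH(\mathcal A,\mathcal L^{\otimes n})$. Every section has a non-zero
multiple which is integral.

\begin{lemma}\label{small}
For each $\eta>0$ there are arbitrarily large $n$ such that
$\HH(A,L^{\otimes n})$ is spanned by integral sections $s$ with
$\|s\|_\sigma\le e^{\eta n}$ for all $\sigma$.
\end{lemma}

\begin{proof}
Take integral sections $u_0,\dots,u_d$ of $L$ without common zero on
$A$. Choose $q$ such that all the $\|u_i\|_\sigma$ are at most
$e^{\eta q^2/2}$. The $[q]^*u_i$ are integral sections of
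$L^{\otimes q^2}$ with the same norms, and they define a finite
morphism $A\to\mathbf P^d$. So
$\bigoplus_{j\ge0}\HH(A,L^{\otimes q^2j})$ is a finitely generated
module over the $k$-algebra they generate. Fix finitely many
homogeneous integral generators. Their products with monomials in the
$[q]^*u_i$ span $\HH(A,L^{\otimes q^2j})$. These products are integral
and have norms $O(e^{\eta q^2j/2})$. Take $n=q^2j$ with $j$ large.
\end{proof}

\subsection{Choice of parameters}
We let $n$ tend to infinity along a sequence for which the conclusion
of Lemma~\ref{small} holds with $\eta\to0$. All other data stay fixed.
Put $m=\lfloor\varepsilon n\rfloor-g$. Let $N$ be the number of
$\tau\in\NN^g$ with $|\tau|<m$, and define $\kappa$ by
$g\kappa=\sum_{|\tau|<m}|\tau|$. Thus
$$N=\binom{m+g-1}g,\qquad
\kappa=\binom{m+g-1}{g+1}\sim\frac{Nm}{g+1}.$$
By \S\,\ref{sesh}, the sections of $L^{\otimes n}$ realise all jets of
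order $<m$ at $0$. So there are integral sections $s_1,\dots,s_N$
whose jets form a basis of this space of jets, and which satisfy
$\|s_i\|_\sigma\le e^{o(n)}$ uniformly in $i$ and $\sigma$.

\subsection{The determinant}
Choose formal coordinates $z_1,\dots,z_g$ at the origin, over any
extension of $k$, and a formal generator of $L^{\otimes n}$ with value
$1$ at the origin. Each $s_i$ becomes a power series
$\sum_\tau s_i[\tau]z^\tau$. Put
$$\Delta=\det\bigl(s_i[\tau]\bigr)_{1\le i\le N,\ |\tau|<m}\cdot
(\mathrm dz_1\wedge\dots\wedge\mathrm dz_g)^{\otimes\kappa}\ne0,$$
the differentials being taken at the origin.

This element does not depend on the choices. A change of generator
multiplies the matrix by a unipotent one. A change of coordinates with
Jacobian matrix $J$ at $0$ multiplies it by a block triangular matrix,
whose diagonal blocks are the symmetric powers of $J$ of degree $<m$.
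The product of their determinants is a character of $\GL_g$, and
scalar matrices show that it equals $(\det J)^\kappa$. This cancels
the change in the second factor.

As $\mathcal A$ is smooth, the coordinates and the generator can be
chosen integral at any given prime. Hence
$\Delta\in\mathcal H^{\otimes\kappa}$. At an embedding $\sigma$ we use
instead orthonormal coordinates on $t_{A_\sigma}$ and the theta
functions $\vartheta_i$ of the $s_i$. With
$\Delta_\sigma=|\det(\vartheta_i[\tau])|$, inequality \eqref{product}
becomes
\begin{equation}\label{lower}
0\le h_F(A)+\frac12\log\chi_L(A)
+\frac1D\sum_\sigma\frac{\log\Delta_\sigma}\kappa.
\end{equation}

\subsection{Estimate of ranks}
Fix $\sigma$. Write $B$, $b$, $\lambda$ for $B_\sigma$, $b_\sigma$,
$\lambda_\sigma$, and put $\delta=\delta(A_\sigma,L,B)$. Choose
orthonormal coordinates
$$z=(u,v,w)\in\CC^b\times\CC^{g-b-1}\times\CC$$
such that $t_B=\{v=0,\ w=0\}$ and some period has the form
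$\omega=(u_0,0,\delta)$. Let $E$ be the complex span of
$\vartheta_1,\dots,\vartheta_N$. Expand each $\vartheta\in E$ as
$\sum_{\alpha,j}\vartheta_{\alpha,j}(u)v^\alpha w^j$. For $p\in\NN$
put
$$E_p=\{\vartheta\in E\,;\ \vartheta_{\alpha,j}=0
\text{ whenever }|\alpha|<m\text{ and }j<p\}.$$
For a period of $B$, the factor in \eqref{auto} depends only on $u$.
So each $\vartheta_{\alpha,j}$ is a theta function for
$L^{\otimes n}|_B$. Hence $E_p$ has codimension at most $pR$ in $E$,
where
$$R=\binom{m+g-b-2}{g-b-1}\frac{n^b\deg_LB}{b!},
\qquad\text{so that}\qquad\frac NR\sim\frac{\lambda m}g.$$
For $1\le i\le N$ put $p_i=\lfloor(i-1)/R\rfloor$. Then
$\dim E_{p_i}>N-i$, and
\begin{equation}\label{sums}
\sum_ip_i\sim\frac{N\lambda m}{2g},\qquad
\sum_ip_i^2\sim\frac{N\lambda^2m^2}{3g^2}.
\end{equation}
Give $E$ the hermitian product for which the $\vartheta_i$ are
orthonormal. Choosing vectors in the order $i=N,\dots,1$, we obtain an
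orthonormal basis with $\vartheta'_i\in E_{p_i}$. The change of basis
is unitary, so
$$\Delta_\sigma=|\det(\vartheta'_i[\tau])|\qquad\text{and}\qquad
\|\vartheta'_i\|\le N\max_j\|\vartheta_j\|\le e^{o(n)}.$$

\subsection{Analytic estimate}
Let $\vartheta\in E_p$, $|\alpha|<m$ and $\beta\in\NN^b$. The
coefficient of $v^\alpha$ in $\vartheta$ is a function of $(u,w)$
divisible by $w^p$. For $\ell\in\ZZ$, translation by $\ell\omega$
fixes $v$, and the corresponding factor in \eqref{auto} does not
involve $v$. So this coefficient is also divisible by
$(w-\ell\delta)^p$. Therefore the coefficient $f(w)$ of
$u^\beta v^\alpha$ in $\vartheta$ vanishes to order at least $p$ on
$\delta\ZZ$. For any $r>0$, Cauchy's inequality in $(u,v)$ gives
$$r^{|\alpha|+|\beta|}|f(w)|\le
\|\vartheta\|\,e^{\pi n(g-1)r^2/2}\,e^{\pi n|w|^2/2}.$$
Apply Lemma~\ref{schwarz}, and then Cauchy's inequality in $w$. For
all $|\tau|<m$ we find
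$$\log\bigl(r^{|\tau|}|\vartheta[\tau]|\bigr)\le\log\|\vartheta\|
+\frac\pi2(g+4)nr^2+p-\frac{\pi p^2}{8n\delta^2}.$$
Use this bound in each of the $N!$ terms of
$\det(\vartheta'_i[\tau])$. Since $\log N!=o(Nn)$, we get
$$\log\Delta_\sigma\le-g\kappa\log r+\frac\pi2(g+4)Nnr^2+\sum_ip_i
-\frac\pi{8n\delta^2}\sum_ip_i^2+o(Nn).$$

\subsection{Conclusion}
Divide by $\kappa$ and use \eqref{sums}:
$$\frac{\log\Delta_\sigma}\kappa\le-g\log r
+\frac{\pi(g+1)(g+4)r^2}{2\varepsilon}+\frac{(g+1)\lambda}{2g}
-\frac{\pi(g+1)}{24g^2}\,\frac{\varepsilon\lambda^2}{\delta^2}+o(1).$$
Take $r^2=\varepsilon/(10\pi g)$. The second term is at most $g/2$,
because $(g+1)(g+4)\le10g^2$. The third is at most $1$, because
$\lambda\le1$ by \eqref{upper}. Insert these bounds in \eqref{lower},
use $\pi>3$, and let $n\to\infty$. We obtain
$$\frac{g+1}{8g^2}\cdot\frac\varepsilon D\sum_\sigma
\frac{\lambda_\sigma^2}{\delta(A_\sigma,L,B_\sigma)^2}\le
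h_F(A)+\frac12\log\frac{\deg_LA}{\varepsilon^g}
+\frac g2\log(10\pi e\gamma_g)+1.$$
Since $\gamma_g\le e$ and $10\pi<e^4$, the last two terms add up to at
most $3g+1\le4g$. This proves Proposition~\ref{main}, and with it
Theorem~\ref{key}.\qed

\subsection{Proofs of the theorems of the introduction}

\subsubsection{}
For Theorem~\ref{intro1}, apply Theorem~\ref{key} with subvarieties
such that $x(B_\sigma)=x$. Then $\xi_\sigma=1$ and
$\delta_\sigma\le\delta(A_\sigma,L)$, while
$x\le x(0)=(\deg_LA)^{-1/g}$.\qed

\subsubsection{}
For Theorem~\ref{intro2} we quote R\'emond's inequality \cite{Remond}:
for every abelian subvariety $B$ of $A$, we have
$h_F(B)+h_F(A/B)\le h_F(A)$. With $h^+(0)=0$, it gives
$h^+(B)+h^+(A/B)\le h^+(A)$. Theorem~\ref{key} shows that $h^+$ is
never negative. So $h^+(B)$ and $h^+(A/B)$ are both at most $h^+(A)$.

Take $B$ and $y$ as in the proof of Lemma~\ref{enlarge}, and put
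$t=\codim B$. Through the isogeny $B^\perp\to A/B$, the polarisation
$L$ induces a real polarisation $L'$ on $A/B$, whose norms are the
quotient norms. We have $\chi_{L'}(A/B)=y^t$, and $L'$ is semistable
by \eqref{extremal}. By \eqref{semi} we may apply
Proposition~\ref{main} to $(A/B,L')$, with the zero subvariety at each
place and $\varepsilon=y/\gamma_t$. This gives
$$\frac\varepsilon D\sum_\sigma\delta(A_\sigma,L,B)^{-2}
\le8t\,h^+(A/B)\le8g\,h^+(A).$$
Now $\delta(A_\sigma,L,B)\le\delta(A_\sigma,L)$ and
$\varepsilon\ge\chi_L(A)^{1/g}/\gamma_g=(\deg_LA)^{1/g}/g$. The first
assertion follows.

For the second, apply the first to $A_\omega$ over $k'$, and keep only
the term of the inclusion $k'\subset\CC$. The period $\omega$ is
tangent to no proper abelian subvariety of $A_\omega$, so
$\delta(A_\omega,L)\le\|\omega\|_{L,\sigma}$. Finally
$h^+(A_\omega)\le h^+(A)$.\qed

\end{document}
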